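\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}}

\begin{document}

\title{\bf A killed random walk in the octant\\ with a finite group\\ and a non-holonomic Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a family of random walks with zero drift, killed on leaving the octant, all of which have a group of order $24$. For an explicit member with ten equally likely small steps, and also for almost all members, we prove that the Green function at the origin is not a holonomic function of the killing parameter. In other words, the numbers of excursions satisfy no linear recurrence with polynomial coefficients. The equivalence between finite groups and holonomy, valid in the quarter-plane, thus fails in dimension three, already for this series in one variable. The proof computes the series modulo $2$ by means of two Tate curves and compares the Galois actions attached to them.
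\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous \'etudions une famille de marches al\'eatoires centr\'ees, tu\'ees \`a la sortie de l'octant, dont le groupe est d'ordre $24$. Pour une marche explicite \`a dix petits pas \'equiprobables, ainsi que pour presque toute marche de la famille, nous montrons que la fonction de Green \`a l'origine n'est pas holonome. L'\'equivalence entre finitude du groupe et holonomie, valable dans le quart de plan, est donc fausse en dimension trois, m\^eme pour cette s\'erie d'une seule variable. La preuve repose sur un calcul modulo $2$ faisant intervenir deux courbes de Tate.
\end{abstract}
\selectlanguage{english}

\noindent{\it AMS Subject Classification: primary 60G50, 05A15; secondary 11G07, 12H05}

\section{Introduction and main results}

Random walks confined to cones arise from non-colliding particles, from queues and from representations of Lie groups. When the drift is zero, their transition probabilities, Green functions and Martin boundary are now understood asymptotically in great generality \cite{DW,DRTW}. Much less is known about the exact structure of the Green functions, and the first question there is whether they are holonomic.

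Recall that a series $\sum_n f_nt^n$ is \emph{holonomic}, or D-finite, if it satisfies a non-trivial linear differential equation with polynomial coefficients. Equivalently, the sequence $(f_n)$ is \emph{P-recursive}: it satisfies a non-trivial linear recurrence with coefficients polynomial in $n$. The formulas produced by the reflection principle always belong to this class.

\medskip

In the quarter-plane the answer is governed by the \emph{group of the walk} \cite{FIM}. Raschel \cite{Ra} considered walks with a finite dihedral group, among them the walk in the Weyl chamber of $\mathrm{Sp}(4)$, and wrote their Green functions as integrals of an alternating sum over the group. Besides finiteness, his formula needs a condition on fundamental domains, which says that the cone is a single chamber of the group. As far as holonomy is concerned, this second condition is superfluous in dimension two. For unweighted non-singular walks with small steps, the generating function counting walks by length and endpoint is holonomic if and only if the group is finite \cite{BMM,BK,KR}. Bostan, Raschel and Salvy \cite{BRS} then proved the finer statement that the same criterion holds for the one-variable series counting excursions.

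In the octant, Bostan, Bousquet-M\'elou, Kauers and Melczer \cite{BBKM} examined the models with at most six steps. They found $19$ models with a finite group for which no differential equation could be guessed, and asked whether the two-dimensional criterion survives. Bacher, Kauers and Yatchak \cite{BKY} continued the classification to any number of steps and met further models of this kind. The finite groups themselves are described in \cite{EHR}. Bogosel, Perrollaz, Raschel and Trotignon \cite{BPRT} ask explicitly for a genuinely three-dimensional model with a finite group and a non-holonomic generating function.

Excursion series in the octant have been proved non-holonomic only for certain models with an infinite group \cite{DHW,BPRT}. These proofs follow \cite{BRS} and show that a critical exponent is irrational. For the undecided finite groups, the exponent comes from a Dirichlet eigenvalue of a spherical triangle that is known only numerically \cite{BPRT,DS}, and the method stops there.

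\medskip

The subject of this paper is to settle the question in its one-variable form, which is the stronger one. We give a walk with small steps in the octant whose group is finite and whose excursion sequence is not P-recursive. To our knowledge no such walk was known.

\subsection{Random walks under consideration and group of the walk}

Introduce the three sets of steps
\begin{align*}
\mathscr S_1&=\{(-1,0,0),\,(0,-1,0),\,(0,0,-1),\,(1,1,1)\},\\
\mathscr S_2&=\{\pm(1,1,0),\,\pm(1,0,1),\,\pm(0,1,1)\},\qquad \mathscr S_3=-\mathscr S_1 .
\end{align*}
They describe the leads of one walker over three others when, respectively, one, two or three of the four walkers advance. Let $a,b,c\geq0$ and $N=4a+6b+4c>0$. We consider the random walk such that:
\begin{enumerate}
\item[(H1)] each step of $\mathscr S_1$, $\mathscr S_2$, $\mathscr S_3$ has probability $a/N$, $b/N$, $c/N$ respectively;
\item[(H2)] the walk starts at the origin and is killed on leaving $\Z_+^3$.
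\end{enumerate}
Its drift is zero. Put $(X_1,X_2,X_3,X_4)=(1/x,1/y,1/z,xyz)$, and let $\sigma_k$ be the $k$th elementary symmetric polynomial in the $X_i$. The generating polynomial of the weighted steps is $a\sigma_1+b\sigma_2+c\sigma_3$.

The group of the walk is generated by the three involutions that preserve this polynomial and change only one of the variables $x,y,z$. They send that variable to $1/(xyz)$, so they are the transpositions $X_i\leftrightarrow X_4$. \emph{The group is therefore $\mathfrak S_4$, of order $24$, for all values of the weights.}

Our main hypothesis is the following.
\begin{enumerate}
\item[(H3)] $a,b,c$ are integers, and both $b$ and $a+c$ are odd.
\end{enumerate}
It holds in particular for $(a,b,c)=(1,1,0)$, the unweighted walk with the ten steps $\mathscr S_1\cup\mathscr S_2$.

\subsection{Main results}

Let $e_n$ be the number of paths of length $n$ in $\Z_+^3$ from the origin to itself, each step being weighted by $a$, $b$ or $c$. If the walk is also killed at each step with probability $1-\rho$, its Green function at the origin is
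\[
G(\rho)=\sum_{n\geq0}e_n(\rho/N)^n .
\]

\begin{thm}\label{thm:main}
Under \textnormal{(H1)}, \textnormal{(H2)} and \textnormal{(H3)}, the sequence $(e_n)$ is not P-recursive. Equivalently, the Green function $G$ is not holonomic.
\end{thm}

For the ten-step walk, the sequence in question begins with $1,0,3,12,30$. By specialization, Theorem~\ref{thm:main} has the following consequences.

\begin{cor}\label{cor:spec}
\textnormal{(i)} Under \textnormal{(H3)}, the generating function counting the walks by length and endpoint satisfies no linear differential equation in the length variable with polynomial coefficients.

\textnormal{(ii)} If $a,b,c$ are algebraically independent over $\mathbb Q$, then $(e_n)$ is not P-recursive. This is thus the case for Lebesgue-almost all weights.
\end{cor}

Theorem~\ref{thm:main} comes from a statement about the quarter-plane. Let $g_n$ be the number of paths of length $n$ in $\Z_+^2$ from the origin to itself, with steps
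\begin{equation}\label{eq:steps}
(1,1),\quad(1,0),\quad(-1,0),\quad(0,-1).
\end{equation}
This model has an infinite group, and $(g_n)$ is not P-recursive \cite{BRS}. We need much more, namely that its parity alone forbids a recurrence.

\begin{thm}\label{thm:mod2}
No P-recursive sequence of integers is congruent to $(g_n)$ modulo~$2$.
\end{thm}

\subsection{Link with Brownian motion and scope of the method}

After the linear change of coordinates that makes the covariance the identity, the octant becomes the cone over a face of a regular tetrahedron, whatever the weights. This cone is the union of six Weyl chambers of $\mathrm{SU}(4)$. The walks above therefore have a finite group but violate the analogue of the fundamental domain condition of \cite{Ra}. Theorem~\ref{thm:main} shows that, in dimension three, this can destroy holonomy.

The Brownian exponent for excursions is $1+\sqrt{\lambda_1+1/4}$, where $\lambda_1\approx5.159$ is the first Dirichlet eigenvalue of the spherical triangle with three angles $2\pi/3$; see \cite{DW,BPRT,DS}. Our proof does not use this exponent and does not decide whether it is rational. Nor does it cover the excursions of the three-dimensional Kreweras walk $(a,b,c)=(1,0,0)$, for which the congruence of Lemma~\ref{lem:cong} has only a trivial analogue.

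Several ingredients come from earlier work. Garrabrant and Pak \cite{GP} disproved P-recursiveness from parities, with a different criterion. The model \eqref{eq:steps} is among those solved in characteristic zero by Bernardi, Bousquet-M\'elou and Raschel \cite{BBR}, and we use their decoupling together with the continuation procedure of \cite{FIM}. Tate curves were introduced into the study of quadrant walks by Dreyfus and Hardouin \cite{DH}. Hasse derivatives are the standard replacement for differential equations in positive characteristic \cite{MP}. Finally, Proposition~\ref{prop:galois} is a form of descent for Tate curves, in the spirit of Voloch's proof \cite{Vo} that the Tate parameter is transcendental.

\medskip

In Section~\ref{sec:mod2} we compute the excursion series modulo $2$. Section~\ref{sec:hasse} studies the Hasse derivatives of holonomic series and of Tate parameters. The results above are proved in Section~\ref{sec:proof}.

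\section{Expression of the Green function modulo $2$}\label{sec:mod2}

\subsection{Reduction to a functional equation in the quarter-plane}

\begin{lem}\label{lem:cong}
Under \textnormal{(H3)}, we have $e_n\equiv g_n\pmod 2$ for all $n$.
\end{lem}

\begin{proof}
Reversing time exchanges $a$ and $c$ without changing $e_n$. We may thus assume that $a,b$ are odd and $c$ is even. Then $e_n$ is congruent to the number of excursions with steps in $\mathscr S_1\cup\mathscr S_2$. Exchanging the first two coordinates is an involution on these excursions. Its fixed points are the excursions that use only $(1,1,1)$, $\pm(1,1,0)$ and $(0,0,-1)$. Deleting the first coordinate identifies them with the excursions counted by $g_n$.
\end{proof}

From now on we work in characteristic $2$. Let $\K=\F_2((t))$, with its valuation $v$ and absolute value $|\cdot|$, and let $\CC$ be the completion of an algebraic closure of $\K$. We write $s=1/t$.

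Let $H(x,y)$ be the reduction modulo $2$ of the series counting the paths in $\Z_+^2$ that start at the origin and have steps \eqref{eq:steps}, a path of length $n$ ending at $(i,j)$ contributing $x^iy^jt^n$. The series to be computed is
\[
g=H(0,0)=\sum_{n\geq0}g_nt^n\in\K .
\]
With $S(x,y)=xy+x+1/x+1/y$, decomposition according to the last step gives
\begin{equation}\label{eq:func}
xy\,[1+tS(x,y)]\,H(x,y)=xy+txH(x,0)+tyH(0,y).
\end{equation}
Every path satisfies $i,j\leq n$, and also $2j\leq n$ if $i=0$. Hence $H(x,0)$ converges for $v(x)>-1$, $H(0,y)$ converges for $v(y)>-2$, and $H(x,y)$ converges for $v(x)\geq0$, $v(y)>-1$. Define
\[
I(x)=x+1/x+txH(x,0),\qquad J(y)=s+1/y+tyH(0,y).
\]
On the curve $S(x,y)=s$ we have $xy=s+x+1/x+1/y$. Thus \eqref{eq:func} yields
\begin{equation}\label{eq:IJ}
I(x)=J(y)\qquad\text{if }S(x,y)=s,\ v(x)\geq0,\ v(y)>-1 .
\end{equation}

\subsection{Uniformization and meromorphic continuation}

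We first recall Tate's uniformization in characteristic $2$; see \cite{Ta,Ro}. For $p\in\K^*$ with $v(p)>0$, put
\begin{gather*}
\wp(w;p)=\sum_{n\in\Z}\frac{p^nw}{(1+p^nw)^2},\qquad
\Delta(p)=p\prod_{n\geq1}(1+p^n)^{24},\\
\vartheta(w;p)=(1+w)\prod_{n\geq1}(1+p^nw)(1+p^n/w).
\end{gather*}
The Tate curve can be written as
\[
E_p:\quad Y^2+XY=X^3+\Delta(p),
\]
the linear term of the usual equation having been removed by a translation of $Y$. There is a group isomorphism $\pi_p:\CC^*/p^\Z\to E_p(\CC)$ with first coordinate $\wp(w;p)$, which maps $\K^*$ onto $E_p(\K)$. It identifies the rational functions on $E_p$ with the meromorphic functions on $\CC^*$ that are invariant under $w\mapsto pw$. We call such functions $p$-periodic. Both coordinates of $\pi_p$ are series with coefficients in $\F_2$, so squaring them gives $\pi_{p^2}(w^2)$.

We have $\vartheta(pw;p)=\vartheta(w;p)/w$. The function $\zeta(w;p)=w\,\partial_w\vartheta/\vartheta$ has simple poles on $p^\Z$, with polar part $1/(1+w)$ at $1$, and
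\[
\zeta(pw;p)=\zeta(w;p)+1,\qquad w\,\partial_w\zeta(w;p)=\wp(w;p).
\]
We shall also use the two identities
\begin{equation}\label{eq:two}
\wp(w;p^2)+\wp(pw;p^2)=\wp(w;p),\qquad \wp(w;p^2)\,\wp(pw;p^2)=\Delta(p).
\end{equation}
The first separates even and odd indices. For the second, note that $\pi_{p^2}(p)$ is the only point of order two of $E_{p^2}$, namely $(0,\Delta(p))$. By the addition formula, adding this point replaces $X$ by $\Delta(p)/X$.

Since $\Delta(p)=p+O(p^9)$, there is a unique $q\in t\F_2[[t]]$ such that
\begin{equation}\label{eq:q}
\Delta(q)=t^8+t^9+t^{12},
\end{equation}
and $q=t^8+t^9+\cdots$. For $0<v(w)<8$, the series for $\wp$ shows that
\begin{equation}\label{eq:val}
v(\wp(w;q))\geq\min\{v(w),\,8-v(w)\},\quad\text{with equality if }v(w)\neq4,
\end{equation}
while $v(\wp(w;q))\leq0$ if $v(w)=0$.

\begin{prop}\label{prop:unif}
There are $Z\in\K$, with $v(Z)=3$ and $\wp(Z;q)=t^3$, and $q$-periodic functions $x(w),y(w)$ satisfying $S(x(w),y(w))=s$, such that:
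\begin{enumerate}
\item[\textnormal{(i)}] $y(w)=t+s^2\wp(w;q)$;
\item[\textnormal{(ii)}] modulo $q^\Z$, the zeros of $x$ are $1$ and $Z$, its poles are $1/Z$ and $Z^2$, and all four are simple;
\item[\textnormal{(iii)}] $x(Z/w)=x(w)$, and $x(w)\sim t(1+w)$ as $w\to1$;
\item[\textnormal{(iv)}] $|x(w)|=|t|\,|1+w|\,|1+Z/w|$ for $-2<v(w)<5$.
\end{enumerate}
\end{prop}

\begin{proof}
The equation $S(x,y)=s$ reads $x^2(y^2+y)+x(sy+1)+y=0$. With $W=x(y^2+y)$ it becomes the cubic
\begin{equation}\label{eq:cubic}
W^2+(sy+1)W=y^3+y^2 .
\end{equation}
Choose $\epsilon\in t\F_2[[t]]$ with $\epsilon^2+\epsilon=t^2+t^3$. The substitution
\[
X=t^2(y+t),\qquad Y=t^3W+t^6+\epsilon X
\]
transforms \eqref{eq:cubic} into $Y^2+XY=X^3+t^8+t^9+t^{12}$, which is $E_q$. This defines $x(w),y(w)$ and gives (i).

The point $(y,W)=(0,0)$ has $X=t^3$ and is defined over $\K$. By \eqref{eq:val}, its parameter $Z\in\K^*$ can be taken of valuation $3$ or $5$. Composing the uniformization with $w\mapsto1/w$ if necessary, we may assume that $v(Z)=3$.

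From \eqref{eq:cubic}, the function $x=W/(y^2+y)$ has simple zeros at the point at infinity and at $(0,0)$. It has simple poles at $(0,1)$ and $(1,s+1)$, and no other zero or pole. The point $(0,1)$ is opposite to $(0,0)$, so its parameter is $1/Z$. By Abel's theorem the other pole has parameter $Z^2$. This proves (ii). Abel's theorem also shows that the two points of any fibre of $x$ have parameters of product $Z$, whence $x(Z/w)=x(w)$.

As $w\to1$ we have $x\to0$ and $y\sim s^2/(1+w)^2$. The equation of the curve gives $x^2y\to1$, so that $x\sim t(1+w)$.

Finally, by (ii), $x(w)$ is a constant multiple of
\[
\frac{\vartheta(w;q)\,\vartheta(w/Z;q)}{\vartheta(wZ;q)\,\vartheta(w/Z^2;q)} .
\]
For $-2<v(w)<5$ the four arguments have valuations in $(-8,8)$, and in this range $|\vartheta(w';q)|=|1+w'|$. Moreover $|1+wZ|=1$ and $|1+w/Z^2|=|w/Z^2|$. So $|x(w)|$ is a constant multiple of $|1+w|\,|1+Z/w|$, and (iii) determines the constant.
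\end{proof}

We now introduce a second period,
\begin{equation}\label{eq:u}
u=q/Z\in\K,\qquad v(u)=5 .
\end{equation}

\begin{prop}\label{prop:formula}
We have $t^3g=t^2+t^3+\wp(Z;u)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:unif}(iv), $v(x(w))>-1$ on the annulus $-2<v(w)<5$. Thus $I(x(w))$ is meromorphic there, and it is invariant under $w\mapsto Z/w$. By (i) and \eqref{eq:val}, $v(y(w))>-2$ on the annulus $0<v(w)<8$. Thus $J(y(w))$ is meromorphic there, and it is invariant under $w\mapsto q/w$.

For $1<v(w)<3$ we have $v(x(w))=1$ and $v(y(w))>-1$, so the two functions agree by \eqref{eq:IJ}. By the identity theorem they agree for $0<v(w)<5$. Together they define a meromorphic function $\mathcal I$ on $-2<v(w)<8$. If $-2<v(w)<3$, then $0<v(Z/w)<5$ and
\[
\mathcal I(w)=\mathcal I(Z/w)=\mathcal I(qw/Z)=\mathcal I(uw).
\]
Hence $\mathcal I$ extends to a $u$-periodic function on $\CC^*$.

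In the fundamental domain $0\leq v(w)<5$, the poles of $\mathcal I=I(x)$ are the zeros $1$ and $Z$ of $x$. They are simple, and the polar part at $1$ is $s/(1+w)$. A periodic function with at most one simple pole is constant, so
\[
\mathcal I(w)=s\,[\zeta(w;u)+\zeta(w/Z;u)]+\text{const}.
\]
For the same reason,
\[
1/x(w)=s\,[\zeta(w;q)+\zeta(w/Z;q)]+\text{const}.
\]
Add these two identities, apply $w\,\partial_w$, and let $w\to1$. On the left we have $I(x)+1/x=(1+tg)x+O(x^2)$, which gives $(1+tg)t$. On the right, $\wp(w;u)+\wp(w;q)$ vanishes at $w=1$: the two terms of index $0$ cancel, and in each series the terms of indices $n$ and $-n$ cancel. Since $\wp(1/w;p)=\wp(w;p)$, what remains is
\[
(1+tg)\,t=s\,[\wp(Z;u)+\wp(Z;q)].
\]
We conclude with $\wp(Z;q)=t^3$.
\end{proof}

\begin{rem}
The first terms are $Z=t^3+t^5+t^6+t^7+\cdots$ and $u=t^5+t^6+t^7+\cdots$. Proposition~\ref{prop:formula} gives $g=1+t^2+t^5+\cdots$, in agreement with the values $1,0,1,2,2,13$ of $g_0,\dots,g_5$.
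\end{rem}

\section{Hasse derivatives}\label{sec:hasse}

Let $\Omega$ be the separable closure of $\K$ in $\CC$. The Taylor expansion $f(t)\mapsto f(t+T)$ is a ring homomorphism $\theta:\K\to\K[[T]]$. The coefficients of $\theta(f)$ are the \emph{Hasse derivatives} of $f$, and the coefficient of $T$ is the ordinary derivative $f'$. By Hensel's lemma, $\theta$ has a unique extension to a homomorphism $\Omega\to\Omega[[T]]$ with $\theta(f)\equiv f\pmod T$.

Call a subfield $F\subset\Omega$ \emph{stable} if $t\in F$ and $\theta(F)\subset F[[T]]$, and write $F^\sep$ for its separable closure in $\Omega$. The field $\F_2(t)$ is stable. If $F$ is stable, Hensel's lemma gives two further facts:
\begin{itemize}
\item every field between $F$ and $F^\sep$ is stable;
\item every $\sigma\in\Gal(F^\sep/F)$, acting on coefficients, commutes with $\theta$.
\end{itemize}

\begin{prop}\label{prop:fg}
If $f\in\Z[[t]]$ is holonomic, its reduction modulo $2$ belongs to a finitely generated stable field.
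\end{prop}

\begin{proof}
The differential equation of $f$ can be taken with rational coefficients. So the derivatives of $f$ span a space of some finite dimension $r$ over $\mathbb Q(t)$. The series $f_k=f^{(k)}/k!$ lie in this space and in $\Z[[t]]$, and their reductions $\bar f_k$ are the Hasse derivatives of $\bar f$.

Any $r+1$ of the $f_k$ satisfy a linear relation with coefficients in $\Z[t]$ that are not all divisible by $2$. Reducing it, we see that the $\bar f_k$ span a space of dimension at most $r$ over $\F_2(t)$. The field they generate over $\F_2(t)$ is therefore finitely generated. It is stable, because the $j$th Hasse derivative of $\bar f_k$ is $\binom{j+k}{k}\bar f_{j+k}$.
\end{proof}

For $f\in\Omega^*$, put
\[
\ell(f)=\theta(f)/f\in1+T\Omega[[T]] .
\]
The map $\ell$ is multiplicative. If $n$ is a power of $2$, every $n$th power in $1+T\Omega[[T]]$ is congruent to $1$ modulo $T^n$. This group is therefore a module over the $2$-adic integers $\Z_2$, and it has no torsion.

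\begin{lem}\label{lem:indep}
If $\alpha,\beta\in\Z_2$ and $\ell(u)^\alpha\ell(q)^\beta=1$, then $\alpha=\beta=0$.
\end{lem}

\begin{proof}
Otherwise, since there is no torsion, we may assume that $\alpha$ and $\beta$ are not both even. The coefficient of $T$ gives $\alpha\,u'/u+\beta\,q'/q=0$. But $u'/u=1/t+\cdots$ because $v(u)=5$, and $q'/q=1+\cdots$ because $q=t^8(1+t+\cdots)$. These two series are linearly independent over $\F_2$.
\end{proof}

The next proposition shows that the Hasse derivatives of Tate parameters are controlled by torsion points. For $n$ a power of $2$, we write $R_n=\pi_{p^n}(p)$, a point of order $n$ on $E_{p^n}$.

\begin{prop}\label{prop:galois}
Let $F$ be a stable field and let $p,z\in\K^*$, with $v(p)>0$ and $z^2\notin p^\Z$. Assume that $\Delta(p)$ and the coordinates of $\pi_p(z)$ belong to $F$. Then the points $R_n$ are defined over $F^\sep$, and $\ell(p),\ell(z)\in F^\sep[[T]]$. For each $\sigma\in\Gal(F^\sep/F)$ there are $\chi\in\Z_2^*$ and $\beta\in\Z_2$ such that $\sigma R_n=\chi R_n$ for all $n$, and
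\[
\sigma\ell(p)=\ell(p)^{\chi^2},\qquad \sigma\ell(z)=\ell(z)^{\chi}\,\ell(p)^{\beta}.
\]
\end{prop}

\begin{proof}
Let $n\geq2$ be a power of $2$. Since $\Delta(p^n)=\Delta(p)^n$, the curve $E_{p^n}$ is defined over $F$. The Frobenius isogeny $E_p\to E_{p^n}$ is given on parameters by $w\mapsto w^n$. Its dual $V:E_{p^n}\to E_p$ is defined over $F$, and their composition is the multiplication by $n$. Hence $V(\pi_{p^n}(w))=\pi_p(w)$.

The isogeny $V$ has degree $n$, and its kernel consists of the $n$ multiples of $R_n$. It is therefore separable. So $R_n$ and the point $P_n=\pi_{p^n}(z)\in V^{-1}(\pi_p(z))$ are defined over $F^\sep$, and
\[
\sigma R_n=\chi_nR_n,\qquad \sigma P_n=P_n+b_nR_n
\]
for some integers $\chi_n$ and $b_n$, with $\chi_n$ odd. The similar isogeny $E_{p^{2n}}\to E_{p^n}$ is defined over $F$ and maps $R_{2n},P_{2n}$ to $R_n,P_n$. It follows that $\chi_n$ and $b_n$ are the reductions modulo $n$ of elements $\chi\in\Z_2^*$ and $b\in\Z_2$.

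For an odd integer $m$, choose a function $f_m$ on $E_{p^n}$, defined over $F^\sep$, with divisor $n(mR_n)-n(O)$, where $O$ is the origin. As a function of the parameter, $f_m$ is a constant multiple of
\[
w^{-m}\left[\frac{\vartheta(w/p^m;p^n)}{\vartheta(w;p^n)}\right]^n ,
\]
since this expression is $p^n$-periodic and has the right divisor. Write $\equiv$ for equality modulo $n$th powers of elements of $\K^*$. Then, for $w_1,w_2\in\K^*\setminus p^\Z$,
\begin{equation}\label{eq:descent}
\frac{f_m(\pi_{p^n}(w_1))}{f_m(\pi_{p^n}(w_2))}\equiv(w_2/w_1)^m .
\end{equation}
Consider the two elements of $F^\sep$
\[
A=\frac{f_1(P_n)}{f_1(2P_n)},\qquad B=\frac{f_1(P_n)}{f_1(P_n+R_n)} .
\]
They are well defined because $z^2\notin p^\Z$. By \eqref{eq:descent}, $A\equiv z$ and $B\equiv p$. Hence $\ell(z)$ and $\ell(p)$ agree modulo $T^n$ with $\ell(A)$ and $\ell(B)$, which belong to $F^\sep[[T]]$.

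Now $\sigma f_1$ is a constant multiple of $f_{\chi_n}$. Applying \eqref{eq:descent} again,
\begin{align*}
\sigma A&=\frac{f_{\chi_n}(P_n+b_nR_n)}{f_{\chi_n}(2P_n+2b_nR_n)}\equiv(zp^{b_n})^{\chi_n},\\
\sigma B&=\frac{f_{\chi_n}(P_n+b_nR_n)}{f_{\chi_n}(P_n+(b_n+\chi_n)R_n)}\equiv p^{\chi_n^2}.
\end{align*}
Since $\sigma$ commutes with $\ell$ on $F^\sep$, the announced formulas hold modulo $T^n$, with $\beta=b\chi$. It remains to let $n\to\infty$.
\end{proof}

\section{Non-holonomy of the Green function}\label{sec:proof}

\noindent\textit{\textbf{Sketch of the proof of Theorem~\ref{thm:mod2}.}}
The curve $E_q$ is algebraic over $\F_2(t)$, whereas Proposition~\ref{prop:formula} expresses $g$ by means of a second curve $E_u$. We show that a finitely generated stable field containing $g$ can be enlarged to one over which both curves are defined. Proposition~\ref{prop:galois} then describes the Galois action on $\ell(q)$ and $\ell(u)$ in two ways, with the roles of $q$ and $u$ exchanged. The two descriptions are compatible only if all the points $R_n$ are rational, and this is impossible over a finitely generated field.

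\step{Beginning of the proof of Theorem~\ref{thm:mod2}.}
Suppose that some P-recursive sequence of integers is congruent to $(g_n)$ modulo $2$. By Proposition~\ref{prop:fg}, $g$ belongs to a finitely generated stable field $F$. We may adjoin to $F$ finitely many separable algebraic elements, since this preserves both properties. Note that $Z^2\notin q^\Z$ and $Z^2\notin u^\Z$, because $v(Z^2)=6$, $v(q)=8$ and $v(u)=5$.

\step{The first curve.}
By \eqref{eq:q}, $\Delta(q)\in\F_2(t)$. The first coordinate of $\pi_q(Z)$ is $t^3\neq0$, so its second coordinate is separable algebraic over $\F_2(t)$. We adjoin it to $F$. Proposition~\ref{prop:galois} applies to $(p,z)=(q,Z)$ and shows that $q'/q$ and $Z'/Z$ belong to $F^\sep$. We adjoin them too, and then $u'/u\in F$ by \eqref{eq:u}.

\step{The second curve.}
By Proposition~\ref{prop:formula}, the element $\xi=\wp(Z;u)$ belongs to $F$. It is non-zero, since its valuation is $2$. As $F$ is stable, $\xi'\in F$.

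In characteristic $2$, the derivative of $w/(1+w)^2$ is $1/(1+w)^2$. Differentiating the series for $\xi$ term by term therefore gives
\[
\xi'=\sum_{n\in\Z}\frac{u^nZ}{(1+u^nZ)^2}\left(\frac{Z'}Z+n\frac{u'}u\right)
=\xi\,\frac{Z'}Z+\eta\,\frac{u'}u,
\]
where $\eta=\wp(uZ;u^2)$ is the sum of the terms of odd index in $\xi$. Since $u'\neq0$, we get $\eta\in F$. The identities \eqref{eq:two} now yield
\[
\Delta(u)=\eta\,(\xi+\eta)\in F .
\]
The second coordinate of $\pi_u(Z)$ is separable algebraic over $F$, because $\xi\neq0$. Once it is adjoined, Proposition~\ref{prop:galois} applies over $F$ to $(p,z)=(u,Z)$ as well.

\step{Comparison of the two Galois actions.}
Let $\sigma\in\Gal(F^\sep/F)$. From the first curve we obtain $\chi\in\Z_2^*$ and $\beta\in\Z_2$ with
\[
\sigma\ell(q)=\ell(q)^{\chi^2},\qquad\sigma\ell(Z)=\ell(Z)^\chi\ell(q)^\beta .
\]
From the second we obtain $\psi\in\Z_2^*$ and $\gamma\in\Z_2$ with
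\[
\sigma\ell(u)=\ell(u)^{\psi^2},\qquad\sigma\ell(Z)=\ell(Z)^\psi\ell(u)^\gamma .
\]
Since $\ell(q)=\ell(u)\ell(Z)$, the first pair of equations gives
\[
\sigma\ell(u)=\ell(u)^{\chi}\,\ell(q)^{\chi^2-\chi-\beta},
\]
and the second pair gives
\[
\sigma\ell(q)=\ell(q)^{\psi}\,\ell(u)^{\psi^2-\psi+\gamma}.
\]
By Lemma~\ref{lem:indep} we may identify exponents, so that $\chi=\psi^2$ and $\psi=\chi^2$. Hence $\chi^3=1$, and therefore $\chi=1$ in $\Z_2^*$.

This holds for every $\sigma$. Consequently all the points $R_n=\pi_{q^n}(q)$, for $n$ a power of $2$, are defined over $F$.

\step{Conclusion.}
These points lie in the kernels of separable isogenies defined over $\F_2(t)$. They are thus defined over $F_0=F\cap\F_2(t)^\sep$, which is a finite extension of $\F_2(t)$ because $F$ is finitely generated. Choose a place of $F_0$ at which $\Delta(q)=t^8+t^9+t^{12}$ is a unit, and let $k$ be its residue field, a finite field. At this place all the curves
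\[
E_{q^n}:\quad Y^2+XY=X^3+\Delta(q)^n
\]
have good reduction.

For $n\geq2$, the cyclic group generated by $R_n$ has order $n$. Its element of order two is $(0,\Delta(q)^{n/2})$, which does not reduce to the origin. So the whole group injects into the group of $k$-points of the reduced curve. This gives $n\leq2\,\#k+1$ for every power $n$ of $2$, a contradiction. Theorem~\ref{thm:mod2} is proved.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (H3) the numbers $e_n$ are integers, congruent to $g_n$ modulo $2$ by Lemma~\ref{lem:cong}. By Theorem~\ref{thm:mod2} they are not P-recursive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
(i) Take a differential equation in the length variable $t$, with coefficients in $\mathbb C[x,y,z,t]$. Divide it by the largest power of $x$ common to its coefficients and put $x=0$. Do the same for $y$ and then for $z$. The result is a non-trivial equation for $\sum_ne_nt^n$, contrary to Theorem~\ref{thm:main}.

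(ii) Each $e_n$ is a polynomial in $a,b,c$ with integer coefficients. The coefficients of a recurrence solve a linear system over $\mathbb Q(a,b,c)$, so they can be chosen in $\mathbb Q[a,b,c][n]$. By algebraic independence, the recurrence is then an identity in three indeterminates. Specializing them one at a time to $(1,1,0)$, as in (i), contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Lemma~\ref{lem:cong} uses only the symmetry of the step set and the steps that it fixes. So the excursion sequence is not P-recursive for any finite step set in $\Z^3$ that is invariant under the exchange of the first two coordinates, and whose fixed steps are exactly $(1,1,1)$, $\pm(1,1,0)$ and $(0,0,-1)$.

The same argument works in every dimension $d\equiv1\pmod4$ with $d\geq5$. Consider the leads of one walker over $d$ others, when $1$, $2$ or $d-1$ of the $d+1$ walkers advance at each step. This model has small steps and group $\mathfrak S_{d+1}$. A Sylow $2$-subgroup of the permutations of the first $d-1$ coordinates has orbits on these coordinates whose sizes are multiples of $4$. It therefore fixes only four steps, and these project onto \eqref{eq:steps}. The numbers of excursions are again congruent to $g_n$, hence not P-recursive.
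\end{rem}

\end{document}
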